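\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\ESP}{\mathsf{ESP}}
\newcommand{\bp}{\mathbf{p}}

\title{Short Proofs of Revenue Bounds for\\ Posted-Price and Second-Price Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beyhaghi, Golrezaei, Paes Leme, P\'al, and Sivan proved that sequential posted prices earn at least $0.6543$ of the optimal revenue from selling one item to independent buyers. Their proof takes the better of two pricing rules and solves a factor-revealing program. We prove the larger bound $0.694$ with one pricing rule and no program. The rule is a finite version of a construction of Peng and Tang. Our contribution is a one-page analysis of it by induction, whose only numerical input is $\ln 11<2.4$. The same bound follows for eager second-price auctions, where Beyhaghi et al.\ obtained $0.6620$ from a linear program with $3200$ variables. We also prove their multi-unit theorem, with the same constant, in under a page.
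\end{abstract}

\section{Introduction}\label{sec:intro}

The optimal auction of \citet{Myerson} collects all bids before it decides anything. A sequential posted-price (SPP) mechanism merely visits the buyers one after another and names a price to each. How much revenue does this simplicity cost? For one item, \citet{CHMS} showed that posted prices keep a $1-1/e$ fraction of the optimum, and \citet{BGPPS} raised this to $0.6543$. Larger constants are now known, through longer arguments. This paper looks for a short one.

Our starting point is that the optimal auction already makes a take-it-or-leave-it offer to each buyer, at a price determined by his strongest rival. We list all the offers that it might make, from the strongest rival down, and make each of them with exactly $25/36$ times the probability that the auction does. The revenue is then $25/36$ of the optimum, term by term. It remains only to show that this can be done without visiting a buyer twice, and one invariant shows it. Table~\ref{tab:results} lists the results.

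\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|}\hline
Setting & \citet{BGPPS} & This paper & Proof\\ \hline
$1$-unit SPP & $0.6543$ & $0.694$ & Section~\ref{sec:single}\\
$H$-unit SPP & $1/\textsf{FR-Multi}(H)$ & the same & Section~\ref{sec:multi}\\
$1$-unit eager second-price & $0.6620$ & $0.694$ & Section~\ref{sec:esp}\\ \hline
\end{tabular}
\caption{Fractions of the optimal revenue guaranteed for any number of buyers.}
\label{tab:results}
\end{table}

\textbf{SPP in Single-unit Settings.} The proof of \citet[Theorem 1]{BGPPS} analyzes two mechanisms, compares one of them with a Poisson process, optimizes over a space of functions, and finds the optimum from a numerical root. Theorem~\ref{thm:single} needs none of these steps. In exchange, it uses the fact that Myerson's auction sells to the highest score, whereas their proof uses only its threshold payments.

\textbf{SPP in $H$-unit Settings.} For several units we keep the two pricing rules of \citet[Theorem 3]{BGPPS} and shorten only the analysis. Their symmetrization of a polynomial, their monotonicity computation, and their comparison with the earlier bound each become a few lines about concave functions.

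\textbf{Eager Second-Price Auctions.} These auctions earn at least as much as posted prices do. Since $0.694>0.6620$, the separate analysis in \citet[Theorem 5]{BGPPS} is no longer needed.

We do not reprove the refinements of \citet{BGPPS} for small numbers of buyers. Their tabulated bounds exceed ours when $n\le4$ for posted prices and when $n\le5$ for eager auctions.

\paragraph{Organization.} Section~\ref{sec:related} credits earlier work, and Section~\ref{sec:model} states the model and the two classical facts that we use. Sections~\ref{sec:single}--\ref{sec:esp} treat the three settings in turn.

\section{Related Work}\label{sec:related}

For $H$ units, \citet{Yan} and \citet{CEGMM} proved the factor $1-H^H/(H!\,e^H)$, which \citet{BGPPS} improved for every $H$. For one unit, most later progress is stated in the language of prophet inequalities.

\subsection{Free-order Prophet Inequalities}

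Guarantees for SPP mechanisms are equivalent to prophet inequalities in which the gambler chooses the order \citep{CHMS,CFPV}. Even in random order, $1-1/e$ can be beaten: \citet{ACK} obtained $0.6346$, \citet{CSZ} $0.669$, \citet{Harb} $0.6724$, and \citet{CHLT} $0.688$. With a chosen order, \citet{PT22} obtained $0.7251$ and \citet{BC} $0.7258$. Recently \citet{PT26} obtained $0.7389$ through a control problem and $0.745$ with a computer-assisted certificate. Thus $0.694$ is not a record. Of the earlier proofs of a bound of at least $0.6543$, the simplest that we know is that of \citet{BGPPS}.

\textbf{The Closest Work.} The mechanism of Section~\ref{sec:single} is the arrival-time construction of \citet{PT22}, written for finite supports and with a smaller constant. The principle of serving each type with an exact fraction of its offline probability is implicit there and explicit in \citet{PT26}. Tuning coins step by step to meet a target probability also appears in \citet{Alaei}. The hard part of \citet{PT22} is to show that the arrival distributions have mass at most one. They do so through an integral inequality for two unknown functions, with a constant defined by an integral equation. What is new here is the invariant~\eqref{eq:inv}, which replaces that part. It rests on Lemma~\ref{lem:two}, a quadratic counterpart of a logarithmic estimate of theirs.

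\section{Model}\label{sec:model}

\textbf{Buyers' Values.} A seller has $H$ identical units, and each of $n$ buyers wants one. The values $v_i\sim F_i$ are independent and nonnegative. As in \citet{BGPPS}, the distributions are atomless or finitely supported, and need not be regular or identical.

\textbf{Sequential Posted-Price Mechanisms.} Given prices $\bp=(p_1,\dots,p_n)$, the seller visits the buyers from the highest price to the lowest while supply lasts. Buyer $i$ buys if $v_i\ge p_i$. The revenue is the sum of the $H$ largest of the numbers $p_i\,\ind(v_i\ge p_i)$, so no other order earns more from these prices. We denote its expectation by $\SPP_H(\bp)$ and drop the subscript when $H=1$. The price $\infty$ means that a buyer is skipped and contributes $0$. Replacing it by a finite price cannot lower the revenue.

\subsection{Optimal Revenue Benchmark}

Let $\Opt_H$, assumed finite, be the largest expected revenue of a Bayesian incentive-compatible and interim individually rational mechanism. We use two standard descriptions of the mechanism that attains it.

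\begin{fact}[Thresholds; \citealp{Myerson}]\label{fact:thr}
There is a deterministic optimal auction in which each buyer $i$ faces a threshold $t_i\in[0,\infty]$ that depends only on the other values. He wins if $v_i>t_i$ and loses if $v_i<t_i$. He pays $t_i$ if he wins and nothing otherwise.
\end{fact}

\begin{fact}[Scores; \citealp{Myerson,Elkind}]\label{fact:score}
Let $H=1$ and let the supports be finite. There are nondecreasing functions $\bar\varphi_i$, the ironed virtual values, for which the following auction is optimal. The buyer with the largest positive $\bar\varphi_i(v_i)$ wins, with ties going to the lowest index. He pays the least value in his support with which he would still win.
\end{fact}

\subsection{Definitions and Notation}

The following notation refers to the auction of Fact~\ref{fact:score}.

\textbf{Scores.} The \emph{score} of buyer $i$ is $X_i=\bar\varphi_i(v_i)-i\varepsilon$. We count the seller as participant $0$, with score $X_0=0$. For small enough $\varepsilon>0$, no number is a possible score of two participants, and the item goes to the participant with the highest score. The \emph{rivals} of buyer $i$ are the other $n$ participants, and $M_i$ is their highest score. Note that $M_i$ is independent of $v_i$.

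\textbf{Steps.} A \emph{step} is a pair $(i,\theta)$, where $i$ is a buyer and $\P[M_i=\theta]>0$. Its price $t_i(\theta)$ is the least value in the support of $F_i$ whose score exceeds $\theta$, or $\infty$ if there is none. Thus $v_i\ge t_i(\theta)$ exactly when $X_i>\theta$. We say that the auction \emph{sells at} $(i,\theta)$ if $X_i>M_i=\theta$. These events are disjoint, and, with $0\cdot\infty=0$,
\begin{equation}\label{eq:opt}
\Opt=\sum_{(i,\theta)}\P[M_i=\theta]\;\P[X_i>\theta]\;t_i(\theta).
\end{equation}

\section{Single-unit SPP Mechanisms}\label{sec:single}

Set $c=36/25$ and
\[
K(x)=\int_x^1\frac{dy}{c-y^2},\qquad 0\le x\le1.
\]
We need two properties of $K$:
\begin{equation}\label{eq:K}
K(0)=\tfrac5{12}\ln 11<1,\qquad\qquad K(a)-K(b)\ge\frac{b-a}{c-ab}\quad\text{for }0\le a\le b\le1.
\end{equation}
The first holds because $e^{2.4}>11$. The second is Jensen's inequality for the convex increasing function $z\mapsto1/(c-z)$, since the mean of $y^2$ on $[a,b]$ is $(a^2+ab+b^2)/3\ge ab$.

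\textbf{Where $K$ Comes From.} Informally, suppose that we have descended to a level that the best rival of buyer $i$ exceeds with probability $y$. Two rivals exceed it with probability at most $y^2$. If we ignore the buyer's own score, the item is therefore still available with probability at least $1-y^2/c$. To make him an offer with probability $dy/c$, we must select him with probability at most $dy/(c-y^2)$. So $K(x)$ is a budget for his remaining offers. The proof shows that it suffices even when his own score is taken into account.

\begin{theorem}[Revenue Bound for One Unit]\label{thm:single}
For one unit and any number of buyers with independent values, some price vector $\bp$ satisfies $\SPP(\bp)\ge0.694\cdot\Opt$. If the supports are finite, the factor can be taken to be $25/36$.
\end{theorem}

\begin{proof}
We treat finite supports. As $25/36>0.694$, the general case then follows by rounding (Lemma~\ref{lem:round} below).

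\textbf{The Mechanism.} Go through the steps in decreasing order of $\theta$, breaking ties arbitrarily. At each step $(i,\theta)$, toss an independent biased coin for buyer $i$. Call a buyer \emph{fresh} until his first head. If this toss is his first head and the item is unsold, offer him the price $t_i(\theta)$. We will choose the biases so that, at every step,
\begin{equation}\label{eq:cal}
\P[\text{the offer is made}]=\P[M_i=\theta]/c.
\end{equation}

At any moment, let $N_j$ be the event that buyer $j$ is fresh or that his first head came with a price above $v_j$. It depends only on his own coins and value, and the item is unsold exactly when all the $N_j$ occur. This has two consequences.
\begin{itemize}
\item[(i)] Whether an offer to $i$ is made depends only on his coins and on the $N_j$ with $j\ne i$, so it is independent of $v_i$. Hence at a step that satisfies~\eqref{eq:cal}, the mechanism sells with $1/c$ times the probability that the auction sells there.
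\item[(ii)] The probability $\P[i\text{ is fresh}\mid\text{unsold}]=\P[i\text{ is fresh}]/\P[N_i]$ changes only at the steps of buyer~$i$.
\end{itemize}

\textbf{The Revenue.} If~\eqref{eq:cal} holds at all steps, the expected revenue is $\Opt/c$, by (i) and~\eqref{eq:opt}. Some outcome of the coins earns at least this much. That outcome fixes one price for each buyer, and visiting the buyers in decreasing order of price can only help.

\textbf{Choosing the Biases.} We choose them one step at a time, maintaining~\eqref{eq:cal} together with
\begin{equation}\label{eq:inv}
\P[i\text{ is fresh}\mid\text{unsold}]\ge K(q_i)\quad\text{for every buyer }i,
\end{equation}
where $q_i$ is the sum of $\P[M_i=\theta]$ over the steps $(i,\theta)$ already taken. Initially~\eqref{eq:inv} says that $1\ge K(0)$. By (ii), at step $(i,\theta)$ we need to check it only for buyer $i$. Write
\[
a=\P[M_i>\theta],\qquad b=\P[M_i\ge\theta],\qquad p=\P[X_i>\theta],\qquad \delta=(b-a)/c.
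\]
The step moves $q_i$ from $a$ to $b$, and its offer must be made with probability $\delta$. Just before it, let $u=\P[\text{unsold}]$ and $w=\P[\text{unsold and $i$ is fresh}]$, so that $w\ge K(a)u$. Put $u'=u-p\delta$.

By (i), $c(1-u')$ is the probability that the auction sells at this step or an earlier one. In particular $u'\ge1-1/c>0$. Such a sale requires two participants with scores at least $\theta$, so Lemma~\ref{lem:two} below gives
\[
cu'\ \ge\ c-ab-p(1-a)\ \ge\ (c-ab)\bigl(1-pK(a)\bigr).
\]
The last inequality uses $(c-ab)K(a)\ge(c-a)K(a)\ge1-a$, which is~\eqref{eq:K} on the interval $[a,1]$. Now~\eqref{eq:K} on $[a,b]$ yields $\bigl(K(a)-K(b)\bigr)u'\ge\delta\bigl(1-pK(a)\bigr)$, and therefore
\[
w-\delta\ \ge\ K(a)(u'+p\delta)-\delta\ =\ K(a)u'-\delta\bigl(1-pK(a)\bigr)\ \ge\ K(b)u'\ \ge\ 0.
\]
So $\delta/w$ is a legitimate probability of heads, and it achieves~\eqref{eq:cal}. After the step, the item is unsold with probability $u'$, and it is unsold with $i$ fresh with probability $w-\delta\ge K(b)u'$. This restores~\eqref{eq:inv}.
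\end{proof}

Two lemmas remain. The bound $ab$ in the first is an easy case of the inequality of \citet{BK}. The second is a routine discretization. We prove both.

\begin{lemma}[Two High Scores]\label{lem:two}
For a step $(i,\theta)$, with $a$, $b$, and $p$ as above, the probability that at least two participants have scores at least $\theta$ is at most $ab+p(1-a)$.
\end{lemma}

\begin{proof}
Exactly one participant can have score $\theta$, and he is a rival of $i$. Inspect the rivals in a fixed order that puts him last. If two rivals reach $\theta$, then the first of them exceeds $\theta$ and a later one reaches it. Some rival exceeds $\theta$ with probability $a$. Given who is the first to do so, the later scores keep their distributions, and one of them reaches $\theta$ with probability at most $b$. So two rivals reach $\theta$ with probability at most $ab$.

If $X_i<\theta$, two such rivals are needed, and if $X_i>\theta$, one is. The total probability is thus at most $(1-p)ab+pb\le ab+p(1-a)$.
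\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
A single-unit SPP guarantee for all finitely supported distributions implies every smaller guarantee for general distributions.
\end{lemma}

\begin{proof}
Let $\lfloor x\rfloor_k$ be the largest point of the grid $\{j2^{-k}:0\le j\le4^k\}$ that is at most $x$. Consider buyers with values $\lfloor v_i\rfloor_k$. Given their reports, draw each $v_i$ from $F_i$ conditioned on rounding to the report. Run the auction of Fact~\ref{fact:thr} on these draws, and charge the winner $\lfloor t_i\rfloor_k$. A report above $\lfloor t_i\rfloor_k$ wins and a report below it loses, so this auction is truthful and individually rational. Its revenue tends to $\Opt$ as $k\to\infty$, by monotone convergence.

Prices for the rounded buyers may be raised to the next grid point, or to $\infty$ if there is none, without loss. Such prices are accepted by $v_i$ exactly when they are accepted by $\lfloor v_i\rfloor_k$. Taking $k$ large proves the lemma.
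\end{proof}

\section{Multi-unit SPP Mechanisms}\label{sec:multi}

Let $Y_x$ be a Poisson variable with mean $x$, and let $f(x)=\E\min(Y_x,H)$. Then $f(0)=0$, and $f'(x)=\P[Y_x<H]$ is positive and strictly decreasing. So $f$ is increasing and strictly concave. Since $k\,\P[Y_H=k]=H\,\P[Y_H=k-1]$, the sum $\sum_{k<H}(H-k)\P[Y_H=k]$ telescopes, and $f(H)/H=1-H^H/(H!\,e^H)$.

Define $\bar s(\tau)=\min(H,1/\tau)$ for $\tau\le\tau^\star$ and $\bar s(\tau)=0$ for $\tau>\tau^\star$, where $\tau^\star$ is chosen so that $\int_0^\infty f(\bar s(\tau))\,d\tau=1$. Such a $\tau^\star>1/H$ exists, because the integral equals $f(H)/H<1$ at $\tau^\star=1/H$ and diverges as $\tau^\star\to\infty$. Put
\[
\rho_H=\int_0^\infty\bar s(\tau)\,d\tau=1+\ln(H\tau^\star).
\]
\citet{BGPPS} define $\textsf{FR-Multi}(H)$ as the maximum of $\int s$ over nonincreasing $s$ with $0\le s(\tau)\le\min(H,1/\tau)$ and $\int f(s)\le1$. The function $\bar s$ is feasible, so $\rho_H\le\textsf{FR-Multi}(H)$, and the next theorem implies theirs.\footnote{The two constants are in fact equal. We prove the constant in their theorem and make no use of their table of decimals, whose later entries appear slightly too large. For $H=10$ we compute about $0.878$, against their $0.8807$.}

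\begin{theorem}[Revenue Bound for $H$ Units]\label{thm:multi}
For $H$ units and any number of buyers with independent values, some price vector $\bp$ satisfies $\SPP_H(\bp)\ge\Opt_H/\rho_H$. Moreover, $1/\rho_H>1-H^H/(H!\,e^H)$.
\end{theorem}

\begin{proof}
We may assume that $\Opt_H>0$ and scale the values so that $\Opt_H=\rho_H$. Suppose that every price vector earns less than $1$. Let $s(\tau)$ be the expected number of winners who pay at least $\tau$ in the auction of Fact~\ref{fact:thr}. Then $\int s=\rho_H=\int\bar s$.

\textbf{A Uniform Price.} Posting $\tau$ to everyone sells at least $s(\tau)$ units in expectation. Hence $s(\tau)\le\min(H,1/\tau)$.

\textbf{Resampled Thresholds.} Post prices $t_i'$ distributed as the $t_i$, independent of each other and of the values. The number $Z_\tau$ of buyers with $v_i\ge t_i'\ge\tau$ is a sum of independent Bernoulli variables, and $\E Z_\tau\ge s(\tau)$. The revenue is $\int\min(Z_\tau,H)\,d\tau$.

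Replacing a Bernoulli summand by an independent Poisson one of the same mean cannot increase $\E\min(Z_\tau,H)$. Indeed, condition on the sum $z$ of the other terms. The function $h(k)=\min(z+k,H)$ satisfies $h(k)\le h(0)+k\,(h(1)-h(0))$ for all integers $k\ge0$, with equality at $0$ and $1$. Replacing every summand gives $\E\min(Z_\tau,H)\ge f(s(\tau))$. Each realization of the prices earns less than $1$, so $\int f(s)<1$.

\textbf{The Contradiction.} The concave function $g(x)=f(x)-\tau^\star f(1/\tau^\star)\,x$ vanishes at $0$ and at $1/\tau^\star$. It is therefore nonnegative between these points and nonpositive beyond them. For $\tau>\tau^\star$ we have $s(\tau)\le1/\tau^\star$, so $g(s(\tau))\ge0=g(\bar s(\tau))$. For $\tau\le\tau^\star$ we have $0\le s(\tau)\le\bar s(\tau)$ and $\bar s(\tau)\ge1/\tau^\star$, so
\[
g(s(\tau))\ge\min\{g(0),\,g(\bar s(\tau))\}=g(\bar s(\tau)).
\]
Integrate over $\tau$. The linear terms cancel, leaving $\int f(s)\ge\int f(\bar s)=1$, a contradiction.

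Finally, strict concavity gives $f(x)>xf(H)/H$ for $0<x<H$. Hence $1=\int f(\bar s)>\rho_H\,f(H)/H$, which is the second claim.
\end{proof}

\section{Eager Second-price Auctions}\label{sec:esp}

An eager second-price auction with reserves $\bp$ first discards every buyer with $v_i<p_i$. The highest remaining bidder wins. He pays the larger of his own reserve and the highest other remaining bid, if there is one. Let $\ESP(\bp)$ be the expected revenue.

\begin{theorem}[Revenue Bound for Eager Auctions]\label{thm:esp}
For one unit and any number of buyers with independent values, some reserve vector $\bp$ satisfies $\ESP(\bp)\ge0.694\cdot\Opt$.
\end{theorem}

\begin{proof}
We repeat an observation of \citet{CHMS}. If $v_j\ge p_j$, then either $j$ wins and pays at least $p_j$, or another buyer wins and pays at least $v_j\ge p_j$. The revenue is therefore at least $\max_j p_j\,\ind(v_j\ge p_j)$, so $\ESP(\bp)\ge\SPP(\bp)$. Apply Theorem~\ref{thm:single}.
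\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Alaei(2014)]{Alaei} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing} 43(2):930--972, 2014.

\bibitem[Azar et~al.(2018)]{ACK} Y. Azar, A. Chiplunkar, and H. Kaplan. Prophet secretary: Surpassing the $1-1/e$ barrier. \emph{EC}, 2018.

\bibitem[Beyhaghi et~al.(2021)]{BGPPS} H. Beyhaghi, N. Golrezaei, R. Paes Leme, M. P\'al, and B. Sivan. Improved revenue bounds for posted-price and second-price mechanisms. \emph{Operations Research}, 2021. arXiv:1807.03435.

\bibitem[Bubna and Chiplunkar(2023)]{BC} A. Bubna and A. Chiplunkar. Prophet inequality: Order selection beats random order. \emph{EC}, 2023. arXiv:2211.04145.

\bibitem[Chakraborty et~al.(2010)]{CEGMM} T. Chakraborty, E. Even-Dar, S. Guha, Y. Mansour, and S. Muthukrishnan. Approximation schemes for sequential posted pricing in multi-unit auctions. \emph{WINE}, 2010.

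\bibitem[Chawla et~al.(2010)]{CHMS} S. Chawla, J. Hartline, D. Malec, and B. Sivan. Multi-parameter mechanism design and sequential posted pricing. \emph{STOC}, 2010.

\bibitem[Chen et~al.(2025)]{CHLT} Z. Chen, Z. Huang, D. Li, and Z. G. Tang. Prophet secretary and matching: The significance of the largest item. \emph{SODA}, 2025. arXiv:2411.01191.

\bibitem[Correa et~al.(2019)]{CFPV} J. Correa, P. Foncea, D. Pizarro, and V. Verdugo. From pricing to prophets, and back! \emph{Operations Research Letters}, 2019.

\bibitem[Correa et~al.(2021)]{CSZ} J. Correa, R. Saona, and B. Ziliotto. Prophet secretary through blind strategies. \emph{Mathematical Programming}, 2021.

\bibitem[Elkind(2007)]{Elkind} E. Elkind. Designing and learning optimal finite support auctions. \emph{SODA}, 2007.

\bibitem[Harb(2025)]{Harb} E. Harb. New prophet inequalities via Poissonization and sharding. \emph{SODA}, 2025. arXiv:2307.00971.

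\bibitem[Myerson(1981)]{Myerson} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1):58--73, 1981.

\bibitem[Peng and Tang(2022)]{PT22} B. Peng and Z. G. Tang. Order selection prophet inequality: From threshold optimization to arrival time design. \emph{FOCS}, 2022. arXiv:2204.01425.

\bibitem[Peng and Tang(2026)]{PT26} B. Peng and Z. G. Tang. Order-selection prophet inequality (almost) goes i.i.d. arXiv:2610.34892, 2026.

\bibitem[van den Berg and Kesten(1985)]{BK} J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. \emph{Journal of Applied Probability} 22(3):556--569, 1985.

\bibitem[Yan(2011)]{Yan} Q. Yan. Mechanism design via correlation gap. \emph{SODA}, 2011.
\end{thebibliography}

\end{document}
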